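\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title{Bounded strength from one Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Draisma and Eggermont showed that strength is bounded on every proper
closed family of symmetric, alternating or ordinary tensors that is stable
under linear maps. We give a short, self-contained proof. We fix one tensor,
take an equation of least degree for its restrictions, and expand that
equation at a point. The linear term produces the tensor and the higher terms
produce its decomposition. No induction over closed subsets and no
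representation theory are needed, and the field need not be perfect.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

Strength counts the products of lower-order tensors needed to write down a
given tensor. For dimension reasons, tensors of small strength satisfy
polynomial equations. The main theorem of Bik, Draisma and Eggermont
\cite{BDE} is a converse: if a fixed nontrivial equation holds for all images
of a tensor under linear maps, then that tensor has bounded strength. This
note gives an elementary proof of the theorem in all its versions. As in
\cite{BDE}, polynomials come first and the other two types of tensors follow.

\subsection{Strength of polynomials and tensors}

Fix an integer $d\geq2$ and a field $K$. Vector spaces are
finite-dimensional over $K$, and $[n]:=\{1,\dots,n\}$. The letter $P$ stands
for the symmetric power $S^d$, the exterior power $\Alt^d$, or the tensor
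product $T^d$. In the last case $V=(V_1,\dots,V_d)$ is a tuple of vector
spaces, $T^dV=V_1\otimes\dots\otimes V_d$, and linear maps and matrices come
in $d$-tuples as well.

The \emph{strength} $S(q)$ of $q\in P(V)$ is the least $k$ such that
\[ q=r_1s_1+\dots+r_ks_k \]
with $r_i,s_i$ homogeneous of positive degrees adding up to $d$. For $S^d$ the
product is that of polynomials, and for $\Alt^d$ it is the wedge product. For
$T^d$ it is the tensor product of $r_i\in\bigotimes_{j\in J_i}V_j$ and
$s_i\in\bigotimes_{j\notin J_i}V_j$, where $\emptyset\neq J_i\subsetneq[d]$.

\subsection{Closed subsets}

A \emph{closed subset} $X$ of $P$ consists of Zariski-closed sets
$X(V)\subseteq P(V)$, one for each $V$, such that
$P(\varphi)X(V)\subseteq X(W)$ for all linear maps $\varphi\colon V\to W$. We
write $X\subsetneq P$ if $X(U)\neq P(U)$ for some $U$.

\begin{ex}
Let $X(V)$ be the closure of the set of forms in $S^dV$ of strength at most
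$k$. Its dimension is $O((\dim V)^{d-1})$, so $X\subsetneq S^d$. Here
Theorem~\ref{thm:Poly} says that limits of forms of bounded strength have
bounded strength.
\end{ex}

\subsection{Main theorem for polynomials}

\begin{thm}\label{thm:Poly}
Let $K$ be infinite, with $\cha K=0$ or $\cha K>d$. Let $X$ be a closed subset
of $S^d$ with $X(U)\neq S^dU$. Then for all $V$ and all $q\in X(V)$,
\[ S(q)\leq\sum_{i=1}^{\lfloor d/2\rfloor}\dim S^{d-i}U. \]
\end{thm}

\subsection{Main theorem for tensors and alternating tensors}

\begin{thm}\label{thm:Alt}
Let $K$ be infinite, with $\cha K=0$ or $\cha K>d$. Let $X$ be a closed subset
of $\Alt^d$ with $X(U)\neq\Alt^dU$. Then for all $V$ and all $q\in X(V)$,
\[ S(q)\leq\sum_{i=1}^{\lfloor d/2\rfloor}\dim\Alt^{d-i}U. \]
\end{thm}

\begin{thm}\label{thm:Tensor}
Let $K$ be infinite. Let $X$ be a closed subset of $T^d$ with $X(U)\neq T^dU$,
and fix $\ell\in[d]$. Then for all $V$ and all $q\in X(V)$,
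\[ S(q)\leq\sum_{\emptyset\neq J\subseteq[d]\setminus\{\ell\}}\
\prod_{j\in[d]\setminus J}\dim U_j. \]
\end{thm}

These are Theorems 4, 9 and 10 of \cite{BDE}, without the assumption that $K$
is perfect. The explicit bounds given there exceed ours by $\dim U$ in the
first two cases and by $\sum_j\dim U_j$ in the third.

\subsection{A version over $\ZZ$}

A \emph{closed subscheme} $X$ of $P_\ZZ$ assigns to each free $\ZZ$-module $V$
of finite rank (each $d$-tuple of these, for $T^d$) an ideal $\cI(V)$ of
integer polynomials on $P(V)$, subject to the following condition. If
$f\in\cI(U)$ and $z\colon V\to U$ is a matrix of variables, then all
coefficients of $f\circ P(z)$, as a polynomial in $z$, lie in
$\cI(V)$.\footnote{This is the formulation by equations in \cite{BDE}.
Stability under integer matrices alone, stated there to be equivalent, is too
weak: the subscheme of $\FF_p$-points of $T^2$ has that property, and it
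contains identity matrices of every size.} For any field $K$, the zero sets of
these ideals form a closed subset $X_K$ of $P_K$. The next statement combines
Theorems 12, 14 and 15 of \cite{BDE}.

\begin{thm}\label{thm:Z}
For every closed subscheme $X$ of $P_\ZZ$ there is an $N$ with the following
property. Let $K$ be any field with $X_K\subsetneq P_K$; if $P\neq T^d$, assume
that $\cha K=0$ or $\cha K>d$. Then $S(q)\leq N$ for all $V$ and all
$q\in X_K(V)$.
\end{thm}

\subsection{Relation to previous work}

The term strength is due to Ananyan and Hochster \cite{AH}, and the cubic case
of the main theorem to Derksen, Eggermont and Snowden \cite{DES}. The proofs
closest to ours are the original one, which adapts a technique of Draisma
\cite{Dr}, and its reworking by Bik, Draisma, Lampert and Ziegler \cite{BDLZ}.
From \cite{Dr,BDE} we keep the ideas of differentiating an equation of minimal
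degree, perturbing by maps of rank one, and extracting a Taylor coefficient of
degree $d$. From \cite{BDLZ} we take the passage to an extension of bounded
degree when $K$ is finite. That paper already avoids the ``chopping'' step of
\cite{BDE} and the term that it adds to the bound. It also allows imperfect
fields when $X$ is defined over the prime field.

Both earlier proofs describe $X$ as a whole. They treat the locus where a
derivative vanishes by induction over closed subsets. On the complement they
shift the functor and construct an equivariant map that recovers the top
component of a tensor from its other components. They then classify such maps
by representation theory, to see that their values are sums of products.

Our simplification is to work with one tensor $q$ throughout. The equation is
chosen minimal for $q$ rather than for $X$, so there is no exceptional locus
and no induction. The perturbation is made with variables, so the higher
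Taylor terms are visibly sums of products, and there is no equivariant map to
construct or classify. What remains is Lemma~\ref{lm:Taylor}, followed by one
substitution for each type of tensor. We claim no novelty for that lemma. It
is an elementary form of generic smoothness, and a first-order version of the
passage from algebraic to functional dependence used for arithmetic circuits
by Kumar and Saraf \cite[Lemma~1.10]{KS} and by Pandey, Saxena and Sinhababu
\cite{PSS}.

Stronger results are known, by longer arguments. Over algebraically closed
fields the assumption that $X$ is closed can be dropped; see \cite{KZ} for
polynomials and \cite{BDDE} for polynomial functors in characteristic zero.
Strength is also comparable to the codimension of the singular locus; see
\cite{CY} for perfect infinite fields. Our proofs use none of the results
cited here.

\subsection{Organisation}

Section~\ref{sec:Poly} contains the lemma and the proof of
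Theorem~\ref{thm:Poly}. Sections~\ref{sec:Alt} and~\ref{sec:Tensor} deduce
Theorems~\ref{thm:Alt} and~\ref{thm:Tensor} from the same lemma, and
Section~\ref{sec:Z} proves Theorem~\ref{thm:Z}.

\section{Proof for polynomials}\label{sec:Poly}

The first two subsections apply to all three choices of $P$.

\subsection{Restrictions}

Fix $q\in X(V)$ and bases of $V$ and $U$. Let $z\colon V\to U$ be a matrix of
variables, and put
\[ F(z):=P(z)q. \]
The coordinates of $F$ are polynomials in $z$ of degree at most $d$, and its
values lie in $X(U)\neq P(U)$. Since $K$ is infinite,
\begin{equation}\label{eq:E}\tag{E}
f(F(z))=0\text{ in }K[z]\text{ for some nonzero polynomial $f$ with }
d\cdot\deg f<|K|.
\end{equation}
From here until Section~\ref{sec:Z} we use only \eqref{eq:E} and the
assumptions on the characteristic. The inequality in \eqref{eq:E} is there so
that the proofs also apply to large finite fields.

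\subsection{Derivative}

\begin{lm}\label{lm:Taylor}
Assume \eqref{eq:E}. Then there are a matrix $a$ over $K$, a nonzero linear
form $\lambda$ on $P(U)$, and a polynomial $g$ on $P(U)$ without terms of
degree less than $2$, such that $\Delta:=F(a+z)-F(a)$ satisfies
\begin{equation}\label{eq:Key}\tag{$*$}
\lambda(\Delta)=g(\Delta)\quad\text{in }K[z].
\end{equation}
\end{lm}

\begin{proof}
Choose $f=f(y)$ of minimal degree in \eqref{eq:E}; it is not constant. Some
partial derivative $h$ of $f$ is nonzero. Otherwise $\cha K=p>0$ and
$f=\sum_\beta c_\beta y^{p\beta}$, so that the polynomials $(F^\beta)^p$ with
$|\beta|\leq(\deg f)/p$ are linearly dependent. Then so are the $F^\beta$,
since taking $p$-th powers raises each minor of their coefficient matrix to
the $p$-th power. This contradicts minimality.

Again by minimality, $h(F(z))\neq0$. Its degree is less than $|K|$, so
$h(F(a))\neq0$ for some $a$ over $K$. Hence the polynomial $f(F(a)+y)$ has
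constant term zero and a nonzero linear part $\lambda$. Write it as
$\lambda(y)-g(y)$ and substitute $y=\Delta$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poly}]
Write the bases of $V$ and $U$ as columns $x=(x_i)$ and $t=(t_j)$. Then
$q=q(x)$, and the coordinates of $F(z)$ are the coefficients of $q(zt)$ as a
polynomial in $t$. Take $a,\lambda,g$ from Lemma~\ref{lm:Taylor}. For
$u=\sum_jc_jt_j\in U$, the expression
\[ \lambda(u^d)=\sum_{|\alpha|=d}\frac{d!}{\alpha!}\,\lambda(t^\alpha)\,c^\alpha \]
is a nonzero polynomial in $c$ of degree $d<|K|$, by the assumption on the
characteristic. So we may fix $u$ with $\lambda(u^d)\neq0$.

Substitute $z_{ij}=c_jx_i$ in \eqref{eq:Key}. This turns $\Delta$ into
\[ q(at+ux)-q(at)=uq_1+u^2q_2+\dots+u^dq_d, \]
where $q_i\in S^{d-i}U\otimes S^iV$ is the part of $q(at+x)$ of degree $i$ in
$x$. In particular, $q_d=q$. Let $C_i\subseteq S^iV$ be the span of the
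coefficients of $q_i$ as a polynomial in $t$. Then $\dim C_i\leq\dim S^{d-i}U$,
and every coordinate of $\Delta$ lies in $C_1+\dots+C_d$.

Now compare the parts of degree $d$ in $x$ in \eqref{eq:Key}. On the left we
get $\lambda(u^d)q$. On the right we get a sum of products, each with at least
two factors from $C_1\cup\dots\cup C_d$ and of total degree $d$. Each product
therefore has a factor of degree at most $d/2$. So $q$ lies in the ideal
generated by $C_1,\dots,C_{\lfloor d/2\rfloor}$, and
$S(q)\leq\dim C_1+\dots+\dim C_{\lfloor d/2\rfloor}$.
\end{proof}

\section{Proof for alternating tensors}\label{sec:Alt}

\subsection{Restrictions}

Let $Q\in V^{\otimes d}$ be the alternating multilinear form on $V^*$
associated with $q$, normalised so that $v_1\wedge\dots\wedge v_d$ gives the
form $(z_1,\dots,z_d)\mapsto\det(z_i(v_j))$. The projection $\pi$ from the
tensor algebra to the exterior algebra sends $Q$ to $d!\,q$.

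Put $n:=\dim U$. A linear map $V\to U$ is a tuple $z=(z_1,\dots,z_n)$ of
elements of $V^*$. For $I\subseteq[n]$, let $z_I$ list the $z_i$ with $i\in I$
in increasing order of $i$. Then $F(z)$ has the coordinates $Q(z_I)$ with
$|I|=d$.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Alt}]
Take $a,\lambda,g$ from Lemma~\ref{lm:Taylor}, and let $H$ index a coordinate
whose coefficient $c$ in $\lambda$ is nonzero. Set $z_i=0$ for all $i\notin H$.
By multilinearity, the coordinates of $\Delta$ become
\[ \Delta_I=\sum_{\emptyset\neq J\subseteq I\cap H}\pm\,Q(a_{I\setminus J},z_J). \]
Compare the parts of \eqref{eq:Key} that are linear in each $z_i$ with
$i\in H$. On the left we get $c\,Q(z_H)$. On the right we get a linear
combination of products
\[ Q(a_{A_1},z_{J_1})\cdots Q(a_{A_k},z_{J_k}), \]
where $J_1,\dots,J_k$ partition $H$ into $k\geq2$ nonempty sets and
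$A_s\subseteq[n]$ has size $d-|J_s|$.

Read this as an identity in $V^{\otimes d}$ and apply $\pi$. With
$w_A:=\pi(Q(a_A,\cdot))\in\Alt^{d-|A|}V$, we find that $c\,d!\,q$ is a linear
combination of the products $w_{A_1}\wedge\dots\wedge w_{A_k}$. Each of these
has a factor $w_A$ whose degree $i$ satisfies $1\leq i\leq d/2$, and there are
$\binom{n}{d-i}$ sets $A$ for each $i$. Since $c\,d!\neq0$, grouping the
products by such a factor gives the bound.
\end{proof}

\section{Proof for ordinary tensors}\label{sec:Tensor}

\subsection{Restrictions}

Regard $q$ as a multilinear form on $V_1^*\times\dots\times V_d^*$, and put
$n_j:=\dim U_j$. A linear map $V\to U$ consists of elements $z_{j,i}\in V_j^*$
for $j\in[d]$ and $i\in[n_j]$. The coordinates of $F(z)$ are the
$q(z_{1,i_1},\dots,z_{d,i_d})$.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tensor}]
Take $a,\lambda,g$ from Lemma~\ref{lm:Taylor}. Renumber the bases so that the
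coordinate $(1,\dots,1)$ has a nonzero coefficient $c$ in $\lambda$. For
$\emptyset\neq J\subseteq[d]$, let $C_J\subseteq\bigotimes_{j\in J}V_j$ be
spanned by the forms obtained from $q$ by inserting one of
$a_{j,1},\dots,a_{j,n_j}$ in each slot $j\notin J$. Thus
$\dim C_J\leq\prod_{j\notin J}n_j$.

Set $z_{j,1}=x_j$, and $z_{j,i}=0$ for $i>1$. Each coordinate of $\Delta$
becomes a sum of terms $w((x_j)_{j\in J})$ with $J\neq\emptyset$ and
$w\in C_J$. The only term with $J=[d]$ is $q(x_1,\dots,x_d)$, in the coordinate
$(1,\dots,1)$. So the part of \eqref{eq:Key} that is linear in each $x_j$
expresses $cq$ as a sum of products $w_1\otimes\dots\otimes w_k$, where
$w_s\in C_{J_s}$ and $J_1,\dots,J_k$ partition $[d]$ into $k\geq2$ sets. In
each product some $J_s$ avoids $\ell$. Expanding that factor in a basis of
$C_{J_s}$ and grouping by basis vectors gives
$S(q)\leq\sum_{\emptyset\neq J\subseteq[d]\setminus\{\ell\}}\dim C_J$.
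\end{proof}

\section{Proof over $\ZZ$}\label{sec:Z}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
If $X_K\subsetneq P_K$, then some ideal $\cI(U)$ contains a polynomial $f$ that
is nonzero over $K$. This $f$ is nonzero over every field of the same
characteristic, and indeed in all but finitely many characteristics. Hence
finitely many pairs $(U,f)$ serve for all fields in the theorem. Let $N_0$ be
an upper bound, over these pairs, for the right-hand side in
Theorem~\ref{thm:Poly}, \ref{thm:Alt} or~\ref{thm:Tensor}, according to $P$.
Choose $e\geq1$ with $2^e>d\cdot\deg f$ for all these pairs. We show that
$N=eN_0$ works.

Let $q\in X_K(V)$, and take a pair $(U,f)$ that serves for $K$. By the
definition of a closed subscheme, $f(P(z)q)=0$ in $K[z]$. Put $L:=K$ if $K$ is
infinite, and otherwise let $L$ be the extension of $K$ of degree $e$. Then
\eqref{eq:E} holds over $L$, so the preceding sections give a decomposition
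$q=\sum_ir_is_i$ over $L$ with at most $N_0$ terms.

Let $(b_j)$ be a $K$-basis of $L$ and write $r_i=\sum_jb_jr_{ij}$ with $r_{ij}$
defined over $K$. Choose a $K$-linear map $\tau\colon L\to K$ with $\tau(1)=1$.
Applying $\tau$ to all coefficients yields
\[ q=\sum_{i,j}r_{ij}\,\tau(b_js_i), \]
a decomposition over $K$ with at most $eN_0$ terms.
\end{proof}

\end{document}
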